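# Commutators between matrix-weighted spaces: all exponents and any number of parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakaroumpas and Soler i Gibert proved that matrix-weighted little BMO characterizes the simultaneous boundedness $L^p(U)\to L^p(V)$ of the commutators with all biparameter Riesz transforms. We characterize the boundedness $L^p(U)\to L^q(V)$ for all $1<p,q<\infty$ and for any single non-degenerate Journé operator. More generally, we determine the commutator norm, up to constants, between any two matrix-weighted Banach function spaces such that the maximal operator is bounded on them and on their duals. The argument works in any number of parameters and includes iterated commutators with complex scalar symbols. As an application we settle the two cases left open by Oikari for biparameter commutators on mixed-norm spaces.

## 1. Introduction

### 1.1. Setting

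Fix $\mathbb R^n=\mathbb R^{n_1}\times\dots\times\mathbb R^{n_k}$ with $k\ge1$. A *rectangle* is a product $R=Q_1\times\dots\times Q_k$ of open axis-parallel cubes, and $M$ is the maximal operator over rectangles. We write $\langle f\rangle_R$ or $\mathbb E_{x\in R}f(x)$ for averages, and
$$\Omega_R(f)=\big\langle|f-\langle f\rangle_R|\big\rangle_R .$$

A locally integrable, positive definite $d\times d$ matrix function $U$ is in $A_p$ if
$$[U]_{A_p}=\sup_R\ \mathbb E_{x\in R}\big(\mathbb E_{y\in R}|U^{1/p}(x)U^{-1/p}(y)|^{p'}\big)^{p/p'}<\infty .$$
Put $\|f\|_{L^p(U)}=\|U^{1/p}f\|_p$. The *reducing operator* $\mathcal U_R$ is a positive definite matrix with $|\mathcal U_Re|\approx_d\langle|U^{1/p}e|^p\rangle_R^{1/p}$ for all $e\in\mathbb C^d$. For $V\in A_q$, the operator $\mathcal V_R$ is taken with exponent $q$.

**Operators.** Scalar operators act componentwise on vector functions. A linear operator $T$ is *admissible* if it is bounded on every $L^s$, $1<s<\infty$, and
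$$\|Tf\|_{L^2(W)}\le C\|f\|_{L^2(W)},\qquad f\in L^\infty_c,$$
for all matrix weights $W\in A_2$. Here $C$ may depend only on $T$, the size of $W$ and a bound for $[W]_{A_2}$.

Calderón–Zygmund operators are admissible when $k=1$ [NPTV], and Journé operators are admissible when $k=2$ [DKPS, Theorem 1.1]. By Fubini's theorem and (F3) below, so are tensor products of $k$ Calderón–Zygmund operators.

Two rectangles are *separated* if their factors have positive distance in each of the $k$ variables. We say that $T$ has kernel $K$ if $Tf(x)=\int K(x,y)f(y)\,dy$ on $R'$ whenever $f$ is supported in a rectangle separated from $R'$. The kernel is *non-degenerate* if the following hold.

* **(K1)** $|K(x,y)|\le C_0\prod_i|x_i-y_i|^{-n_i}$.
* **(K2)** $|K(x',y')-K(x,y)|\le\eta(t)\prod_i|x_i-y_i|^{-n_i}$ whenever $t\le\frac14$ and $|x_i-x_i'|+|y_i-y_i'|\le t|x_i-y_i|$ for all $i$. Here $\eta(t)\to0$ as $t\to0$.
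* **(K3)** For all $y$ and all $\rho_1,\dots,\rho_k>0$ there is $x$ with $|x_i-y_i|\ge\rho_i$ and $|K(x,y)|\ge c_0\prod_i\rho_i^{-n_i}$, where $c_0>0$ is fixed. Alternatively, this holds with the roles of $x$ and $y$ exchanged.

All Journé kernels satisfy (K1) and (K2). Every single tensor product of Riesz transforms satisfies (K3).

**Symbols.** Put $T^0_B=T$ and $T_B^m=[B,T_B^{m-1}]$. We treat two cases:

* **Case I:** $m=1$ and $B\in L^1_{\rm loc}(\mathbb R^n;M_d(\mathbb C))$.
* **Case II:** $m\ge2$ and $B=bI$ with $b\in L^m_{\rm loc}(\mathbb R^n;\mathbb C)$.

Operator norms are taken over $f\in L^\infty_c$. Our upper bounds include the assertion that $f,Bf,\dots,B^mf\in L^s$ for some $s>1$, so that $T_B^mf$ is defined. In our lower bounds, $T_B^m$ may be any linear map $\mathcal C$ on $L_c^\infty$ such that
$$(\mathcal Cf,g):=\int\langle \mathcal Cf,g\rangle=\iint K(x,y)\big\langle(B(x)-B(y))^mf(y),g(x)\big\rangle\,dy\,dx\tag{1}$$
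for bounded $f,g$ supported in separated rectangles.

### 1.2. Known results

**Equal exponents.** Let $k=2$, $m=1$ and $U,V\in A_p$. Kakaroumpas and Soler i Gibert [KS] proved that
$$\sup_R\Omega_R(\mathcal V_RB\,\mathcal U_R^{-1})\approx\sup_R\big\langle|V^{1/p}(B-\langle B\rangle_R)\mathcal U_R^{-1}|^p\big\rangle_R^{1/p}.$$
They showed that this quantity dominates $\|[B,T]\|_{L^p(U)\to L^p(V)}$ for every Journé operator, and that it is dominated by the maximum of these norms over all tensor products of Riesz transforms.

This extends the scalar theorem of Holmes–Petermichl–Wick [HPW] and the one-parameter theorem of Isralowitz–Pott–Treil [IPT]. Scalar iterated commutators are treated by Li–Martikainen–Vuorinen [LMV]. For $k=1$, Li, Liang, Shen and Wick [LLSW] recently proved the matrix-weighted lower bound for a single non-degenerate operator, and remarked that it extends to iterated commutators.

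**Different exponents.** For $k=d=1$, Hytönen [H] completed the unweighted theory. For $m=1$ and scalar weights, the case $p<q$ is due to Hytönen–Oikari–Sinko [HOS], and the case $q<p$ to Hänninen–Lorist–Sinko [HLS]. Further one-parameter sufficient conditions with matrix weights are in [CLM, IRS].

For $k=2$, Oikari [O] studied scalar unweighted commutators $L^{p_1}L^{p_2}\to L^{q_1}L^{q_2}$. He characterized boundedness in seven of the nine configurations of exponents. He left open the two with $p_1>q_1$ and $p_2\ge q_2$.

### 1.3. New results

Let $U\in A_p$ and $V\in A_q$. Define
$$o_R=\Omega_R(\mathcal V_RB\,\mathcal U_R^{-1})\ \ \text{(Case I)},\qquad o_R=\Omega_R(b)^m|\mathcal V_R\mathcal U_R^{-1}|\ \ \text{(Case II)},$$
and $B^\#=\sup_Ro_R1_R$. Put
$$\mathcal O(B)=\begin{cases}\|B^\#\|_{L^r},\quad \frac1r=\frac1q-\frac1p,& q\le p,\\[2pt] \sup_R|R|^{1/q-1/p}\,o_R,& p\le q.\end{cases}$$

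**Theorem A.** *Let $k\ge1$, $1<p,q<\infty$, $U\in A_p$ and $V\in A_q$.*

1. *If $T$ is admissible, then $\|T_B^m\|_{L^p(U)\to L^q(V)}\lesssim\mathcal O(B)$.*
2. *If $T$ has a non-degenerate kernel, then $\mathcal O(B)\lesssim\|T_B^m\|_{L^p(U)\to L^q(V)}$.*
3. *If $m=1$ and $q\le p$, then $\mathcal O(B)\approx\|\sup_R\tilde o_R1_R\|_{L^r}$, where*
$$\tilde o_R=\big\langle|V^{1/q}(B-\langle B\rangle_R)\mathcal U_R^{-1}|^q\big\rangle_R^{1/q}.$$
4. *If $k\ge2$ and $p<q$, then $\mathcal O(B)<\infty$ only for constant $B$.*

The case $k=2$, $m=1$, $p=q$ contains all three main theorems of [KS], and it improves their lower bound to a single operator. To our knowledge, the characterization for $q<p$ is new even for scalar weights when $k=2$, and for matrix weights when $k=1$.

Theorem A follows from a more general result. A *Banach function space* $X$ is a Banach lattice ideal of measurable functions that has the Fatou property and contains a strictly positive function. Its Köthe dual $X'$ is again one, and $X''=X$ isometrically (see [LN]).

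For a measurable positive definite matrix function $F$, let $\mathbf X=X_F$ be the space with norm $\|f\|_{\mathbf X}=\big\||Ff|\big\|_X$, and put $\mathbf X'=(X')_{F^{-1}}$. For scalar $h$ define
$$\mathcal M_Fh(x)=\sup_{R\ni x}\mathbb E_{y\in R}|F(x)F(y)^{-1}|\,|h(y)| .$$
We call $\mathbf X$ *regular*, with constant $\kappa\ge1$, if $\|\mathcal M_F\|_{X\to X}\le\kappa$ and $\|\mathcal M_{F^{-1}}\|_{X'\to X'}\le\kappa$. Then $\mathbf X'$ is regular too. For $F=I$, regularity means that $M$ is bounded on $X$ and $X'$.

Define sets of matrices
$$\mathcal K_R=\big\{\langle\varphi\,(B-\langle B\rangle_R)\rangle_R:\ \varphi\text{ scalar},\ |\varphi|\le1\big\}\ \ \text{(Case I)},\qquad\mathcal K_R=\{\Omega_R(b)^mI\}\ \ \text{(Case II)}.$$
For $\mathbf X=X_F$ and $\mathbf Y=Y_G$, put
$$\mathcal Sh(x)=\sup_{R\ni x}\ \sup_{\beta\in\mathcal K_R}\mathbb E_{y\in R}|G(x)\beta F(y)^{-1}|\,|h(y)| .$$
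If $d=1$ and $F=G=1$, this is simply $\mathcal Sh=\sup_R\Omega_R(B)^m\langle|h|\rangle_R1_R$.

**Theorem B.** *Let $\mathbf X$ and $\mathbf Y$ be any two regular spaces. If $T$ is admissible, then*
$$\|T_B^m\|_{\mathbf X\to\mathbf Y}\lesssim\|\mathcal S\|_{X\to Y}.$$
*If $T$ has a non-degenerate kernel, then the reverse inequality holds.*

No relation between $\mathbf X$ and $\mathbf Y$ is assumed. The next theorem settles the two open cases of [O]. In $L^{s_1}L^{s_2}$ the inner norm is taken in $x_2$.

**Theorem C.** *Let $k=2$ and $b\in L^1_{\rm loc}$, and let $T$ be a Journé operator with non-degenerate kernel. Let $1<q_1<p_1<\infty$, $1<q_2\le p_2<\infty$ and $1/r_i=1/q_i-1/p_i$. Then, with $b^\#=\sup_R\Omega_R(b)1_R$,*
$$\|[b,T]\|_{L^{p_1}L^{p_2}\to L^{q_1}L^{q_2}}\approx\|b^\#\|_{L^{r_1}L^{r_2}}.$$
*If $q_2<p_2$, this is comparable to $\inf_{c\in\mathbb C}\|b-c\|_{L^{r_1}L^{r_2}}$.*

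For $q_2=p_2$, [O] gives an upper and a lower bound that do not match. Section 8 shows that neither is comparable to the commutator norm.

Implicit constants depend only on $n,d,m$, the exponents, the constants of $T$ and $K$, and the $A_p$ or regularity constants. We do not optimize this dependence.

### 1.4. Method

The one-parameter proofs in [HLS] use sparse domination, which fails for the strong maximal function [BCOR]. We replace it by an extrapolation theorem, Proposition 8. It passes from two-weight $L^2$ estimates to estimates between two unrelated spaces, and it carries the condition on the symbol along. The other main tool is a vector-valued covering lemma, Lemma 4(b).

Several ideas are borrowed. The matrix form of Rubio de Francia's algorithm follows Bownik–Cruz-Uribe [BC]; see [N] for a version in function spaces. The block weight in Section 5 is from [IPT]. Random signs in commutator lower bounds were used in [H], and the reduction to scalar entries of $B$ appears in [LLSW].

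## 2. Preliminaries

We use freely that $|A|=|A^*|\approx\max_i|Ae_i|$ for a matrix $A$, where $(e_i)$ is the standard basis. By John's theorem, every norm on $\mathbb C^d$ is $\sqrt d$-equivalent to $e\mapsto|Ae|$ for some positive definite $A$. By Auerbach's lemma, every finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one.

Our maximal functions have the form $\Lambda(x,A(x))$, where $A$ is measurable and $\Lambda$ is a supremum of lower semicontinuous functions on $\mathbb R^n\times M_d(\mathbb C)$. By Lindelöf's theorem, a countable subfamily has the same supremum. So these functions are measurable, and by the Fatou property it suffices to estimate finite maxima.

We need three known facts about $U\in A_p$; see [G, DKPS]. A separate dilation of each variable maps any rectangle to a cube and preserves $[U]_{A_p}$. Hence (F1) and (F2) follow from their one-parameter versions.

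* **(F1)** $U^{-p'/p}\in A_{p'}$, and $\langle|U^{-1/p}e|^{p'}\rangle_R^{1/p'}\approx|\mathcal U_R^{-1}e|$. For $p=2$ we take $\mathcal U_R=\langle U\rangle_R^{1/2}$. One always has $\langle U\rangle_R^{-1}\le\langle U^{-1}\rangle_R$, and the $A_2$ condition is equivalent to the reverse inequality up to a constant.
* **(F2)** There is $\tilde p>p$, depending only on $n,d,p,[U]_{A_p}$, with $\langle|U^{1/p}\mathcal U_R^{-1}|^{\tilde p}\rangle_R\lesssim1$.
* **(F3)** Almost all slices of $U$ in each variable $x_i$ are one-parameter $A_p$ weights, uniformly. Moreover, $L^p(U)=(L^p)_{U^{1/p}}$ is regular.

The slice property is [DKPS, Lemma 3.6], applied to $\mathbb R^{n_i}\times\mathbb R^{n-n_i}$. Regularity is Goldberg's maximal theorem [G] for $k=1$ and Vuorinen's theorem [V] for $k=2$. For general $k$, factor $F(x)F(y)^{-1}$ by changing one variable at a time. This gives $\mathcal M_F\le\mathcal M_F^{(1)}\cdots\mathcal M_F^{(k)}$, where $\mathcal M^{(i)}_F$ acts in $x_i$ only, and Goldberg's theorem applies to each factor.

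Finally, let $X_F$ be regular and take $h>0$ in $X$. For $x\in R$ we have $\mathcal M_Fh(x)\ge|F(x)|\,\langle h/|F|\rangle_R$. Hence $|F|1_R\in X$, and likewise $|F^{-1}|1_R\in X'$. In particular, $L^\infty_c\subset\mathbf X\cap\mathbf X'$.

## 3. Regular spaces and sparse families

**Lemma 1.** *Let $\beta\in M_d(\mathbb C)$ and $\tau(x,y)=|G(x)\beta F(y)^{-1}|$. Suppose that positive functions $h_1,h_2,g_1,g_2$ satisfy, a.e. on $R$,*
$$\mathbb E_{y\in R}\,\tau(x,y)h_1(y)\le Lh_2(x),\qquad\mathbb E_{x\in R}\,\tau(x,y)g_2(x)\le Lg_1(y).$$
*Then $W_1=(g_1/h_1)F^2$ and $W_2=(g_2/h_2)G^2$ satisfy*
$$\mathbb E_{x\in R}\mathbb E_{y\in R}|W_2^{1/2}(x)\beta W_1^{-1/2}(y)|^2\le d^4L^2.$$

*Proof.* The expression $\|A\|=\mathbb E_{y\in R}|AF(y)^{-1}|h_1(y)$ is a norm on the space of matrices for which it is finite. Let $(A_i)$ be an Auerbach basis of this space, and put $a(y)=\sum_i|A_iF(y)^{-1}|h_1(y)$. Then $\langle a\rangle_R\le d^2$ and $|AF(y)^{-1}|h_1(y)\le\|A\|a(y)$. Taking $A=G(x)\beta/h_2(x)$ gives
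$$\tau(x,y)h_1(y)/h_2(x)\le La(y).$$
After taking adjoints, the same argument gives $\tau(x,y)g_2(x)/g_1(y)\le Lc(x)$ with $\langle c\rangle_R\le d^2$. Multiply these two inequalities and average. ∎

**Lemma 2.** *Let $\mathbf X=X_F$ be regular. For each $h_0\ge0$ in the unit ball of $X$ there is $h$ such that*
$$h\ge h_0,\qquad h>0,\qquad\|h\|_X\le4,\qquad\mathcal M_Fh\le2\kappa h.$$
*We call $h$ an $\mathbf X$-majorant of $h_0$. If $h$ is an $\mathbf X$-majorant and $g$ is an $\mathbf X'$-majorant, then $[(g/h)F^2]_{A_2}\le4d^4\kappa^2$.*

*Proof.* Choose $h_*>0$ of norm one and put $h=\sum_{j\ge0}(2\kappa)^{-j}\mathcal M_F^j(h_0+h_*)$. This has the stated properties.

For the last assertion, apply Lemma 1 with $G=F$, $\beta=I$, $h_1=h_2=h$ and $g_1=g_2=g$. Local integrability of the weight follows from the finiteness of the double averages. ∎

A finite indexed family $(R_j)$ of rectangles is *sparse* if there are pairwise disjoint sets $E_j\subset R_j$ with $|E_j|\ge|R_j|/2$. The next lemma uses the selection procedure of Córdoba and Fefferman [CF].

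**Lemma 3.** *Given finitely many rectangles $R_j$ and numbers $\gamma_j\ge0$, there is a sparse subfamily $(R_j)_{j\in J}$ such that $\psi=\sum_J\gamma_j1_{E_j}$ satisfies*
$$\max_j\gamma_j^s1_{R_j}\le2M(\psi^s)\qquad\text{for all }s>0.$$
*In particular, $\int\max_j\gamma_j^r1_{R_j}\lesssim\sum_J\gamma_j^r|R_j|$ for $0<r<\infty$.*

*Proof.* Order the indices so that $\gamma_j$ decreases. Let $E_j$ be the part of $R_j$ not covered by previously selected rectangles, and select $j$ if $|E_j|\ge|R_j|/2$. For every $j$, selected or not, $\psi\ge\gamma_j$ on at least half of $R_j$. This proves the first claim. For the second, take $s=r/2$ and use the boundedness of $M$ on $L^2$. ∎

For vectors $\mathbf u=(u_j)$ attached to finitely many rectangles $R_j$, with repetitions allowed, put
$$[\mathbf u]_{\mathbf X}=\big\|\max_j|Fu_j|1_{R_j}\big\|_X .$$
Let $\lambda R$ denote the concentric dilate of $R$.

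**Lemma 4.** *Let $\mathbf X=X_F$ be regular.*

*(a) If $(R_j)$ is sparse and $\lambda\ge1$, then $\big\|\sum_j|Fu_j|1_{\lambda R_j}\big\|_X\le2\lambda^n\kappa[\mathbf u]_{\mathbf X}$.*

*(b) For an arbitrary finite family there are a sparse subfamily $(R_j)_{j\in J}$ and vectors $\mathbf v=(v_j)_{j\in J}$ such that*
$$[\mathbf v]_{\mathbf X'}\lesssim1,\qquad[\mathbf u]_{\mathbf X}\lesssim\sum_{j\in J}|R_j|\,|\langle u_j,v_j\rangle| .$$

*Proof.* Put $H=\max_j|Fu_j|1_{R_j}$.

(a) Let $g\ge0$ with $\|g\|_{X'}\le1$. For $x\in E_j$ we have $|F(y)u_j|\le|F(x)^{-1}F(y)|H(x)$, so
$$\int_{\lambda R_j}|Fu_j|g\le2\lambda^n|E_j|\,H(x)\,\mathcal M_{F^{-1}}g(x).$$
Average over $x\in E_j$ and sum in $j$. The result is at most $2\lambda^n\int H\,\mathcal M_{F^{-1}}g\le2\lambda^n\kappa\|H\|_X$. Now use $X''=X$.

(b) We may assume $\|H\|_X=1$. Choose $g_0\ge0$ in the unit ball of $X'$ with $\int Hg_0\ge\frac12$. Let $h$ be an $\mathbf X$-majorant of $H$ and let $g$ be an $\mathbf X'$-majorant of $g_0$. By Lemma 2, $W=(g/h)F^2\in A_2$. The Cauchy–Schwarz inequality gives
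$$\tfrac14\le\int gh\cdot\int H^2\frac gh\le16\int\max_j|W^{1/2}u_j|^21_{R_j}.\tag{2}$$

Put $\gamma_j^2=\langle|W^{1/2}u_j|^2\rangle_{R_j}$ and $\Gamma=\max_j\gamma_j1_{R_j}$. By Chebyshev's inequality, $|W^{1/2}(y)u_j|\le2\Gamma(y)$ on at least half of $R_j$. For such $y$,
$$|W^{1/2}(x)u_j|\le2|W^{1/2}(x)W^{-1/2}(y)|\,\Gamma(y).$$
Averaging over these $y$ gives $|W^{1/2}u_j|1_{R_j}\le4\mathcal M_{W^{1/2}}\Gamma$. By (2), (F3) and Lemma 3, there is a sparse subfamily with
$$1\lesssim\int\Gamma^2\lesssim\sum_J\gamma_j^2|R_j| .$$

Take $v_j=\langle W\rangle_{R_j}u_j$, so that $\langle u_j,v_j\rangle=\gamma_j^2$. Since $|Fu_j|\le h$ on $R_j$, for a.e. $x\in R_j$ we have
$$|F(x)^{-1}v_j|\le\mathbb E_{y\in R_j}|F(x)^{-1}F(y)|\,g(y)\frac{|F(y)u_j|}{h(y)}\le2\kappa g(x).$$
Thus $[\mathbf v]_{\mathbf X'}\le8\kappa$. ∎

The $\ell^p$ norm lies between the $\ell^\infty$ and $\ell^1$ norms. So for sparse families and $U\in A_p$, part (a) gives
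$$[\mathbf u]_{L^p(U)}\approx\Big(\sum_j|R_j|\,|\mathcal U_{R_j}u_j|^p\Big)^{1/p}\approx\Big\|\sum_j|U^{1/p}u_j|1_{R_j}\Big\|_p.\tag{3}$$

Now let $\mathbf X=X_F$ and $\mathbf Y=Y_G$ be regular. Put
$$\omega_R(u,v)=\sup_{\beta\in\mathcal K_R}|\langle\beta u,v\rangle|=\begin{cases}\Omega_R(\langle Bu,v\rangle)&\text{in Case I},\\ \Omega_R(b)^m|\langle u,v\rangle|&\text{in Case II}.\end{cases}$$
Let $N=N(B;\mathbf X,\mathbf Y)\in[0,\infty]$ be the least constant such that
$$\sum_j|R_j|\,\omega_{R_j}(u_j,v_j)\le N\,[\mathbf u]_{\mathbf X}[\mathbf v]_{\mathbf Y'}\tag{4}$$
for all sparse families and all vectors. Define also
$$\mathcal S^*g(y)=\sup_{R\ni y}\ \sup_{\beta\in\mathcal K_R}\mathbb E_{x\in R}|G(x)\beta F(y)^{-1}|\,|g(x)| .$$

**Proposition 5.** $\ \|\mathcal S\|_{X\to Y}\approx N\approx\|\mathcal S^*\|_{Y'\to X'}$.

*Proof.* The constant $N$ is unchanged when $(\mathbf X,\mathbf Y)$ is replaced by $(\mathbf Y',\mathbf X')$ and each $\beta$ by $\beta^*$. So it suffices to treat $\mathcal S$.

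Average the inequality
$$|\langle\beta u_j,v_j\rangle|\le|G(x)\beta F(y)^{-1}|\,|F(y)u_j|\,|G(x)^{-1}v_j|$$
over $y\in R_j$ and $x\in E_j$. This bounds the left side of (4) by
$$2\int\mathcal S\big(\max_j|Fu_j|1_{R_j}\big)\,\max_j|G^{-1}v_j|1_{R_j}.$$
Hence $N\le2\|\mathcal S\|$.

For the converse it suffices to consider $h>0$ in $X$. By John's theorem, choose positive definite $A_R$ with $|A_Re|\approx\langle|F^{-1}e|h\rangle_R$. Taking adjoints, we get
$$|DA_R|\approx\langle|DF^{-1}|h\rangle_R\qquad\text{for every matrix }D.\tag{5}$$
Given finitely many pairs $(R_j,\beta_j)$ with $\beta_j\in\mathcal K_{R_j}$, attach to $R_j$ the $d$ vectors $u_{j,i}=A_{R_j}e_i$. By (5) with $D=F(x)$,
$$[\mathbf u]_{\mathbf X}\lesssim\|\mathcal M_Fh\|_X\lesssim\|h\|_X.$$
By (5) with $D=G(x)\beta_j$,
$$\Big\|\max_j1_{R_j}(x)\,\mathbb E_{y\in R_j}|G(x)\beta_jF(y)^{-1}|h(y)\Big\|_Y\lesssim[(\beta_ju_{j,i})]_{\mathbf Y}.$$
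Apply Lemma 4(b) in $\mathbf Y$ to the family $(\beta_ju_{j,i})$, and then apply (4) to the resulting sparse subfamily. This bounds the right side by $CN[\mathbf u]_{\mathbf X}\lesssim N\|h\|_X$. ∎

## 4. The lower bound in Theorem B

Let $K$ be non-degenerate and let $\mathcal C$ satisfy (1). By Proposition 5, we must show that $N\lesssim\|\mathcal C\|_{\mathbf X\to\mathbf Y}$. Put $\varepsilon=1/(2m+2)$.

**Step 1.** *There is a fixed $\lambda\ge1$ with the following property. Every $R$ has separated translates $R',R''\subset\lambda R$, one of them equal to $R$, and there is a number $c_R$, such that*
$$|c_R|\gtrsim|R|^{-1},\qquad|K-c_R|\le\varepsilon|c_R|\quad\text{on }R'\times R''.$$

Assume the first form of (K3); the other is symmetric. Let $y$ be the centre of $R$ and $\ell_i$ its side lengths. Apply (K3) with $\rho_i=a\ell_i$, where $a\ge4\sqrt n$, to obtain $x$. By (K1), $\rho_i\le|x_i-y_i|\le(C_0/c_0)\rho_i$.

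Put $R''=R$, $R'=R+x-y$ and $c_R=K(x,y)$. Then $|c_R|\ge c_0a^{-n}|R|^{-1}$. By (K2), $|K-c_R|\le c_0^{-1}\eta(\sqrt n/a)|c_R|$ on $R'\times R''$. Now fix $a$ large enough.

**Step 2.** *For every scalar $b\in L^m_{\rm loc}$ there are $\varphi,\chi$ with $|\varphi|\le1_{R''}$, $|\chi|\le1_{R'}$ and*
$$|R|\,\Omega_R(b)^m\lesssim\Big|\iint K(x,y)(b(x)-b(y))^m\varphi(y)\overline{\chi(x)}\,dy\,dx\Big|.\tag{6}$$

Put $\Theta(x,y)=(b(x)-b(y))^m$. The functions $\Theta(x,\cdot)$ lie in the span of $1,b,\dots,b^m$ in $L^1(R'')$. By Auerbach's lemma and the Hahn–Banach theorem, there are at most $m+1$ functions $\varphi_i$ with $|\varphi_i|\le1_{R''}$ such that $\|\theta\|_{L^1(R'')}\le\sum_i|\int\theta\varphi_i|$ for all $\theta$ in this span.

Apply this to $\theta=\Theta(x,\cdot)$ and integrate over $x\in R'$. For one $\varphi=\varphi_i$ and a suitable $\chi$, we get
$$\Big|\iint\Theta\,\varphi\,\bar\chi\Big|\ge2\varepsilon\iint_{R'\times R''}|\Theta| .$$
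By Step 1, the right side of (6) is therefore at least $\varepsilon|c_R|\iint_{R'\times R''}|\Theta|$.

One of $R',R''$ equals $R$, and $\langle|b-c|\rangle_R\ge\frac12\Omega_R(b)$ for every constant $c$. Jensen's inequality then gives $\iint_{R'\times R''}|\Theta|\ge|R|^2(\Omega_R(b)/2)^m$. This proves (6).

**Step 3.** Take a sparse family $(R_j)$ and vectors $u_j,v_j$. Apply Step 2 on $R_j$, to $\langle Bu_j,v_j\rangle$ in Case I and to $b$ in Case II. Put $f_j=\varphi_ju_j$ and $g_j=\chi_jv_j$. After multiplying $\chi_j$ by a unimodular constant, (1) and (6) give
$$|R_j|\,\omega_{R_j}(u_j,v_j)\lesssim(\mathcal Cf_j,g_j).$$
With independent random signs $\sigma_j$,
$$\begin{aligned}\sum_j(\mathcal Cf_j,g_j)&=\mathbb E_\sigma\Big(\mathcal C\sum_j\sigma_jf_j,\sum_j\sigma_jg_j\Big)\\&\le\|\mathcal C\|\,\Big\|\sum_j|Fu_j|1_{\lambda R_j}\Big\|_X\Big\|\sum_j|G^{-1}v_j|1_{\lambda R_j}\Big\|_{Y'}.\end{aligned}$$
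Lemma 4(a), applied in $\mathbf X$ and in $\mathbf Y'$, gives $N\lesssim\|\mathcal C\|$. ∎

## 5. A John–Nirenberg inequality and the $L^2$ estimate

**Lemma 6.** *Let $m=1$, $q\le p$, $U\in A_p$ and $V\in A_q$. Define $s$ by $1/s=1/q-1/\tilde p$, with $\tilde p$ from (F2). Then $s<r$, and for every $R$,*
$$o_R\lesssim\tilde o_R\lesssim\langle(B^\#)^s\rangle_R^{1/s}.$$

*Proof.* The first inequality follows from Hölder's inequality, since $\langle|\mathcal V_RV^{-1/q}|^{q'}\rangle_R\lesssim1$ by (F1).

For the second we use a standard stopping argument (compare [LOR]). Dyadic subrectangles are obtained by repeatedly bisecting all sides. Define the *children* of $P$ to be the maximal dyadic $P'\subset P$ with
$$\big\langle|\mathcal V_P(B-\langle B\rangle_P)\mathcal U_P^{-1}|\big\rangle_{P'}>2o_P.$$
Their total measure is at most $|P|/2$. On each child, the displayed average is at most $2^{n+1}o_P$. On the set $E_P$ of points of $P$ outside all children, the integrand is at most $2o_P$ a.e. Consequently,
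$$D_P=(B-\langle B\rangle_P)1_{E_P}+\sum_{P'\text{ child of }P}(\langle B\rangle_{P'}-\langle B\rangle_P)1_{P'}$$
satisfies $|\mathcal V_PD_P\mathcal U_P^{-1}|\le2^{n+1}o_P1_P$.

Let $\mathcal P$ consist of $R$, its children, their children, and so on. Its finite subfamilies are sparse, and almost every point lies in finitely many of its members. So $B-\langle B\rangle_R=\sum_{\mathcal P}D_P$ a.e. on $R$. With $a_P=o_P|\mathcal U_P\mathcal U_R^{-1}|$, this gives
$$|V^{1/q}(B-\langle B\rangle_R)\mathcal U_R^{-1}|1_R\lesssim\sum_{P\in\mathcal P}a_P|V^{1/q}\mathcal V_P^{-1}|1_P.\tag{7}$$
Applying (3) in $L^q(V)$ to the vectors $a_P\mathcal V_P^{-1}e_i$, for each $i$, we obtain $|R|\tilde o_R^q\lesssim\sum_{\mathcal P}a_P^q|E_P|$.

Let $w=|U^{1/p}\mathcal U_R^{-1}|1_R$. Then $|\mathcal U_P\mathcal U_R^{-1}|^p\approx\langle w^p\rangle_P$, so $a_P\lesssim B^\#M(w^p)^{1/p}$ on $P$. By Hölder's inequality, the boundedness of $M$ on $L^{\tilde p/p}$, and (F2),
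$$|R|^{1/q}\tilde o_R\lesssim\|B^\#\|_{L^s(R)}\|M(w^p)^{1/p}\|_{\tilde p}\lesssim\|B^\#\|_{L^s(R)}|R|^{1/\tilde p}.$$
This is the claim. ∎

**Proposition 7.** *Let $T$ be admissible, $p=q=2$, $U,V\in A_2$ and $\sup_Ro_R\lesssim1$. If $f\in L^2(U)$ has compact support, then $f,Bf,\dots,B^mf\in L^s$ for some $s>1$, and*
$$\|T_B^mf\|_{L^2(V)}\lesssim\|f\|_{L^2(U)}.$$

*Proof.* **Order zero.** Let $W\in A_2$ and let $f\in L^2(W)$ have compact support. By (F2) for $W^{-1}$ and Hölder's inequality, $f\in L^s$ for some $s>1$. The truncations $f1_{\{|f|\le j\}}$ converge to $f$ in both $L^s$ and $L^2(W)$. Admissibility and Fatou's lemma give $\|Tf\|_{L^2(W)}\lesssim\|f\|_{L^2(W)}$.

**Case I.** Following [IPT], put
$$\Phi=\begin{pmatrix}V^{1/2}&V^{1/2}B\\0&U^{1/2}\end{pmatrix},\qquad\Phi_R=\begin{pmatrix}\mathcal V_R&\mathcal V_R\langle B\rangle_R\\0&\mathcal U_R\end{pmatrix},\qquad\mathbf W(U,V)=\Phi^*\Phi .$$
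The off-diagonal blocks of $\Phi\Phi_R^{-1}$ and $\Phi_R\Phi^{-1}$ are
$$V^{1/2}(B-\langle B\rangle_R)\mathcal U_R^{-1}\qquad\text{and}\qquad-\mathcal V_R(B-\langle B\rangle_R)U^{-1/2}.$$
Their $L^2$ averages over $R$ are bounded, by Lemma 6 applied to $(B,U,V)$ and to $(B^*,V^{-1},U^{-1})$. Here we use that, by (F1), these two triples have comparable numbers $o_R$. The diagonal blocks have bounded $L^2$ averages by (F1). Thus
$$\langle|\Phi\Phi_R^{-1}|^2\rangle_R+\langle|\Phi_R\Phi^{-1}|^2\rangle_R\lesssim1.\tag{8}$$

Write $\mathbf W=\mathbf W(U,V)$. Since $|\mathbf W^{1/2}(x)\mathbf W^{-1/2}(y)|=|\Phi(x)\Phi(y)^{-1}|$, estimate (8) gives $[\mathbf W]_{A_2}\lesssim1$. Moreover $\Phi(-Bf,f)=(0,U^{1/2}f)$. The order zero case, applied to $(-Bf,f)$, gives $f,Bf\in L^s$ and
$$\|BTf-T(Bf)\|_{L^2(V)}\le\|T(-Bf,f)\|_{L^2(\mathbf W)}\lesssim\|f\|_{L^2(U)}.$$

For later use, note that (8) and the Cauchy–Schwarz inequality give, for $z=(z_1,z_2)\in\mathbb C^{2d}$,
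$$\langle|\mathbf W^{1/2}z|^2\rangle_R\approx|\Phi_Rz|^2=|\mathcal V_R(z_1+\langle B\rangle_Rz_2)|^2+|\mathcal U_Rz_2|^2.\tag{9}$$

**Case II.** Call $A_2$ weights $W_0,\dots,W_l$ of a common size a *chain* if
$$\Omega_R(b)^2\langle W_j\rangle_R\lesssim\langle W_{j-1}\rangle_R\qquad\text{for all }R\text{ and }1\le j\le l.$$
We claim that, for every chain of any matrix size and every compactly supported $f\in L^2(W_0)$, we have $f,\dots,b^lf\in L^s$ for some $s>1$ and
$$\|T_b^lf\|_{L^2(W_l)}\lesssim\|f\|_{L^2(W_0)}.$$

We induct on $l$; the case $l=0$ was treated above. Each pair $(W_j,W_{j+1})$ satisfies the hypothesis of Case I with symbol $bI$. So the weights $\mathbf W_j=\mathbf W(W_j,W_{j+1})$, $0\le j<l$, are in $A_2$. Comparing the two terms of (9) separately shows that they form a chain. The induction hypothesis, applied to $(-bf,f)$, gives the integrability assertion and
$$\|T_b^lf\|_{L^2(W_l)}\le\|T_b^{l-1}(-bf,f)\|_{L^2(\mathbf W_{l-1})}\lesssim\|(-bf,f)\|_{L^2(\mathbf W_0)}=\|f\|_{L^2(W_0)}.$$
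This proves the claim.

It remains to construct a chain with $W_0=U$ and $W_m=V$. For $0\le t\le1$, consider the geometric mean
$$A\#_tD=A^{1/2}(A^{-1/2}DA^{-1/2})^tA^{1/2}.$$
It is monotone, homogeneous and jointly concave [KA], and $(A\#_tD)^{-1}=A^{-1}\#_tD^{-1}$. Put $W_j=U\#_{j/m}V$ and $Z_j=\langle U\rangle_R\#_{j/m}\langle V\rangle_R$. Jensen's inequality and (F1) give
$$\langle W_j\rangle_R\le Z_j,\qquad\langle W_j^{-1}\rangle_R\le\langle U^{-1}\rangle_R\#_{j/m}\langle V^{-1}\rangle_R\lesssim Z_j^{-1}.$$
Hence $Z_j\lesssim\langle W_j^{-1}\rangle_R^{-1}\le\langle W_j\rangle_R\le Z_j$. So $W_j\in A_2$ and $\langle W_j\rangle_R\approx Z_j$.

Finally, $Z_j=\mathcal U_RE^{j/m}\mathcal U_R$ with $E=\mathcal U_R^{-1}\mathcal V_R^2\mathcal U_R^{-1}$. The hypothesis says that $\Omega_R(b)^{2m}|E|\lesssim1$. Therefore $\Omega_R(b)^2Z_j\lesssim Z_{j-1}$, as required. ∎

## 6. Extrapolation and the upper bound in Theorem B

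For any two weights and exponents,
$$o_R\approx\sup_{\beta\in\mathcal K_R}|\mathcal V_R\beta\,\mathcal U_R^{-1}|=\sup\big\{\omega_R(u,v):|\mathcal U_Ru|=|\mathcal V_R^{-1}v|=1\big\}.\tag{10}$$
In Case II this is an identity. In Case I it follows by considering the $d^2$ entries of $\mathcal V_RB\,\mathcal U_R^{-1}$ separately.

**Proposition 8.** *Let $\mathbf X=X_F$ and $\mathbf Y=Y_G$ be regular, and let $N(B;\mathbf X,\mathbf Y)\le1$. Let $\|f\|_{\mathbf X}\le1$, and let $g_0\ge0$ with $\|g_0\|_{Y'}\le1$. Then there are matrix weights $W_1,W_2$ such that:*

*(i) $[W_1]_{A_2}+[W_2]_{A_2}\lesssim1$;*

*(ii) $|\langle W_2\rangle_R^{1/2}\beta\langle W_1\rangle_R^{-1/2}|\lesssim1$ for all $R$ and all $\beta\in\mathcal K_R$;*

*(iii) $\|f\|_{L^2(W_1)}\le4$, and $\int|Gz|g_0\le4\|z\|_{L^2(W_2)}$ for every measurable vector function $z$.*

*Proof.* By Proposition 5, there is a constant $1\le L\lesssim1$ that bounds the norms of both $\mathcal S:X\to Y$ and $\mathcal S^*:Y'\to X'$. Using Lemma 2, choose in this order:

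* an $\mathbf X$-majorant $h_1$ of $|Ff|$;
* a $\mathbf Y'$-majorant $g_2$ of $g_0$;
* a $\mathbf Y$-majorant $h_2$ of $\mathcal Sh_1/(4L)$;
* an $\mathbf X'$-majorant $g_1$ of $\mathcal S^*g_2/(4L)$.

Put $W_1=(g_1/h_1)F^2$ and $W_2=(g_2/h_2)G^2$. Lemma 2 gives (i).

We have $\mathcal Sh_1\le4Lh_2$ and $\mathcal S^*g_2\le4Lg_1$. So Lemma 1 applies to every $R$ and every $\beta\in\mathcal K_R$. Writing its conclusion with Hilbert–Schmidt norms gives
$$\operatorname{tr}\big(\beta^*\langle W_2\rangle_R\,\beta\,\langle W_1^{-1}\rangle_R\big)\lesssim1 .$$
Since $\langle W_1\rangle_R^{-1}\le\langle W_1^{-1}\rangle_R$, this implies (ii).

For (iii), first $\|f\|_{L^2(W_1)}^2\le\int g_1h_1\le16$. Second, $|Gz|g_0\le|W_2^{1/2}z|(g_2h_2)^{1/2}$ and $\int g_2h_2\le16$, so the Cauchy–Schwarz inequality applies. ∎

*Proof of the upper bound in Theorem B.* By Proposition 5 and homogeneity in $B$, it suffices to show that $N\le1$ implies $\|T_B^m\|_{\mathbf X\to\mathbf Y}\lesssim1$.

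Let $f\in L^\infty_c$ with $\|f\|_{\mathbf X}\le1$, and let $g_0\ge0$ be in the unit ball of $Y'$. Take $W_1,W_2$ from Proposition 8. By (i), (ii) and (10), Proposition 7 applies with $U=W_1$ and $V=W_2$. Thus $T_B^mf$ is defined, and by (iii),
$$\int|G\,T_B^mf|\,g_0\le4\|T_B^mf\|_{L^2(W_2)}\lesssim\|f\|_{L^2(W_1)}\le4 .$$
Take the supremum over $g_0$ and use $Y''=Y$. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem A

**Parts 1 and 2.** The spaces $\mathbf X=L^p(U)$ and $\mathbf Y=L^q(V)$ are regular by (F3). By Theorem B and Proposition 5, it suffices to show that $N\approx\mathcal O(B)$.

For a sparse family put
$$\xi_j=|R_j|^{1/p}|\mathcal U_{R_j}u_j|,\qquad\zeta_j=|R_j|^{1/q'}|\mathcal V_{R_j}^{-1}v_j|.$$
By (3) and (F1), $[\mathbf u]_{\mathbf X}\approx\|\xi\|_{\ell^p}$ and $[\mathbf v]_{\mathbf Y'}\approx\|\zeta\|_{\ell^{q'}}$. Optimize the directions of $u_j$ and $v_j$ using (10). It follows that $N$ is comparable to the best constant, over all sparse families, in
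$$\sum_j|R_j|^{1/q-1/p}\,o_{R_j}\,\xi_j\zeta_j\le C\|\xi\|_{\ell^p}\|\zeta\|_{\ell^{q'}} .$$

If $p\le q$, this constant is $\sup_R|R|^{1/q-1/p}o_R$.

If $q<p$, it is the supremum of $(\sum_j|R_j|o_{R_j}^r)^{1/r}$ over sparse families. This is at most $2^{1/r}\|B^\#\|_r$, because the sets $E_j$ are disjoint. It is at least a constant times $\|B^\#\|_r$ by Lemma 3.

**Part 3.** Lemma 6 gives
$$B^\#\lesssim\sup_R\tilde o_R1_R\lesssim M((B^\#)^s)^{1/s}$$
with $s<r$. The operator $M$ is bounded on $L^{r/s}$, so the claim follows.

**Part 4.** Let $\alpha=1/p-1/q>0$ and $\mathcal O(B)<\infty$. In both cases,
$$\Omega_R(B)^m\le|\mathcal V_R^{-1}|\,|\mathcal U_R|\,o_R\lesssim\mathcal O(B)\,\langle|V^{-q'/q}|\rangle_R^{1/q'}\langle|U|\rangle_R^{1/p}\,|R|^\alpha .$$
Fix $i$ and a cube $Q\subset\mathbb R^{n_i}$ with rational vertices. Take $R=Q\times J$, where $J$ is a cube in the remaining variables that shrinks to its centre $z$. For a.e. $z$, the two averages on the right stay bounded, so $\Omega_R(B)\to0$. Also,
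$$\mathbb E_{z'\in J}\,\Omega_Q(B(\cdot,z'))\le2\Omega_R(B).$$
By Lebesgue's differentiation theorem, $\Omega_Q(B(\cdot,z))=0$ for a.e. $z$. There are countably many such $Q$, so $B$ is independent of $x_i$. This holds for every $i$, so $B$ is constant. ∎

## 8. Proof of Theorem C

Put $X=L^{p_1}L^{p_2}$, $Y=L^{q_1}L^{q_2}$ and $Z=L^{r_1}L^{r_2}$.

The operator $M$ is bounded on $L^{s_1}L^{s_2}$ for $1<s_1<\infty$ and $1<s_2\le\infty$. Indeed, it is dominated by the composition of the maximal operators in $x_1$ and $x_2$. The one in $x_2$ is clearly bounded. The one in $x_1$ is bounded by the Fefferman–Stein inequality [FS] if $s_2<\infty$, and by monotonicity if $s_2=\infty$.

So $X$ and $Y$ are regular, and $M$ is bounded on $Z$. By Theorem B and Proposition 5, we must show that $N\approx\|b^\#\|_Z$.

**The bound $N\lesssim\|b^\#\|_Z$.** The left side of (4) is at most
$$2\int b^\#\,\max_j|u_j|1_{R_j}\,\max_j|v_j|1_{R_j}.$$
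Hölder's inequality gives $N\le2\|b^\#\|_Z$.

**The bound $\|b^\#\|_Z\lesssim N$.** By Lemma 3 and the boundedness of $M$ on $Z$, it suffices to prove $\|\psi\|_Z\lesssim N$, where $\psi=\sum_j\Omega_{R_j}(b)1_{E_j}$ and $(R_j)$ is sparse.

Let $\zeta_0\ge0$ with $\|\zeta_0\|_{Z'}\le1$. The operator $\mathcal Eh=\sum_j\langle h\rangle_{E_j}1_{E_j}$ is self-adjoint and dominated by $2M$. It is therefore bounded on $Z$ and on $Z'$. So $\zeta=\mathcal E\zeta_0$ satisfies $\|\zeta\|_{Z'}\lesssim1$ and $\int\psi\zeta=\int\psi\zeta_0$.

Put $t_i=r_i'$, so that $1/t_i=1/p_i+1/q_i'$, and let $\nu(x_1)=\|\zeta(x_1,\cdot)\|_{t_2}$. Define
$$f=\nu^{t_1/p_1}(\zeta/\nu)^{t_2/p_2},\qquad g=\nu^{t_1/q_1'}(\zeta/\nu)^{t_2/q_2'},$$
with $f=g=0$ where $\nu=0$. Then $fg=\zeta$ and $\|f\|_X+\|g\|_{Y'}\lesssim1$.

Set $u_j=\langle f\rangle_{E_j}$ and $v_j=\langle g\rangle_{E_j}$. Since $u_j1_{R_j}\le2Mf$ and $v_j1_{R_j}\le2Mg$, we have $[\mathbf u]_X[\mathbf v]_{Y'}\lesssim1$. The function $\zeta$ is constant on $E_j$, so its value there is $\langle\sqrt{fg}\rangle_{E_j}^2\le u_jv_j$. Hence
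$$\int\psi\zeta_0\le\sum_j|R_j|\,\Omega_{R_j}(b)\,u_jv_j\lesssim N .$$
This proves the first assertion of Theorem C.

**The case $q_2<p_2$.** For every constant $c$ we have $b^\#\le2M(b-c)$, so $\|b^\#\|_Z\lesssim\inf_c\|b-c\|_Z$.

Conversely, suppose $b^\#\in Z$. The space $Z$ is now regular. By (7) with $U=V=1$ and Lemma 4(a),
$$\|(b-\langle b\rangle_R)1_R\|_Z\lesssim\|b^\#\|_Z\qquad\text{for every }R.$$
Take $R_j=(-j,j)^n$. Restricting this estimate to $R_1$ shows that the numbers $\langle b\rangle_{R_j}$ are bounded. A subsequence converges to some $c$, and Fatou's lemma gives $\|b-c\|_Z\lesssim\|b^\#\|_Z$. ∎

**Comparison with the earlier bounds.** For $p_1>q_1$ and $p_2=q_2$, Oikari [O] proved
$$\inf_c\|b-c\|_{L^\infty_{x_2}L^{r_1}_{x_1}}\lesssim\|[b,T]\|\lesssim\inf_c\|b-c\|_{L^{r_1}_{x_1}L^\infty_{x_2}}.\tag{11}$$
Theorem C shows that neither inequality can be reversed. We work on $\mathbb R\times\mathbb R$, with $\varphi(t)=(1-|t|)_+$ and $\ell(t)=\log^+(1/|t|)$.

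First let $b(x)=\varphi(x_1-x_2)$. The left side of (11) is finite. By translation invariance, $\|b^\#(x_1,\cdot)\|_\infty$ is a positive constant. So the commutator is unbounded.

Next let $b(x)=\varphi(x_1)\ell(x_1-x_2)$. The right side of (11) is infinite. On $R=I\times J$, the function $\ell(x_1-x_2)$ has average at most $2/|I|$. Its mean oscillation on $R$ is uniformly bounded, because it lies in BMO uniformly in each variable. Since $\varphi$ is bounded and Lipschitz, it follows that $\Omega_R(b)\lesssim\min(1,|I|^{-1})$. Moreover $\Omega_R(b)=0$ unless $I$ meets $(-1,1)$. Hence $b^\#(x)\lesssim(1+|x_1|)^{-1}$, which lies in $L^{r_1}L^\infty$. So the commutator is bounded.
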